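# Composite knots in arbitrary 3-manifolds admit no purely cosmetic surgeries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tao proved that composite knots in $S^3$ admit no purely cosmetic surgeries. We prove this for composite knots in every closed oriented 3-manifold. More generally, we prove Gordon's cosmetic surgery conjecture whenever the boundary torus lies in a Seifert fibred JSJ piece other than a cable space, and we reduce the cable case to the companion. In particular, the conjecture holds for all graph manifolds. The main step is to show that regluing a closed irreducible 3-manifold along an incompressible torus by a nonzero power of a Dehn twist always changes its oriented homeomorphism type.

## 1. Introduction

All 3-manifolds are compact and oriented, and $\cong$ denotes orientation-preserving homeomorphism. A *knot manifold* is a connected irreducible 3-manifold $X$ whose boundary is one incompressible torus. We write $X(r)$ for its Dehn filling along a slope $r$. Distinct slopes $r,s$ form a *purely cosmetic pair* if $X(r)\cong X(s)$. The cosmetic surgery conjecture ([Go2, Conjecture 6.1], [K, Problem 1.81]) predicts that no knot manifold has such a pair. It is often stated with the formally weaker conclusion that a homeomorphism of $X$ carries $r$ to $s$.

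### Previous results

In $S^3$, Tao proved the conjecture for cable knots [T1] and, using Hanselman's Heegaard Floer obstruction [Han], for composite knots [T2]. Ren [Re1] reduced the $S^3$ case to hyperbolic knots. Daemi, Lidman and Miller Eismeier [DLM] reduced it to the slopes $\pm2$ on knots of genus two. A September 2026 preprint of OpenAI [O] gives a proof for all knots in $S^3$.

Much less is known in other manifolds.

- Rong [Ro] and Matignon [Ma] treated Seifert fibred exteriors. Matignon also treated non-hyperbolic knots in lens spaces and in atoroidal irreducible Seifert manifolds.
- Gainullin [Ga] showed that null-homologous knots in L-spaces are determined by their complements.
- Lee [L] proved the oriented knot complement conjecture in manifolds with finite fundamental group, and for knots in rational homology spheres whose homology class is nonzero and isotropic.
- For a general knot manifold, Ichihara [I] showed that there are only finitely many purely cosmetic pairs.

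With additional unfilled boundary tori the analogous conjecture is false, by Ren [Re2].

### New results

Call a knot in a closed 3-manifold *nontrivial* if its exterior has incompressible boundary. Call it *composite* if it is a connected sum $(Y_1,K_1)\#(Y_2,K_2)$ of two nontrivial knots. In $S^3$ these are the usual notions.

**Theorem 1.** *Let $K$ be a composite knot in any closed connected oriented 3-manifold $Y$. Let $r\ne s$ be slopes, the meridian being allowed.*

1. *The surgeries $Y_r(K)$ and $Y_s(K)$ are not orientation-preservingly homeomorphic. In particular, $K$ is determined by its oriented exterior, up to orientation-preserving homeomorphism of $Y$.*
2. *If $K$ is null-homologous and $Y_r(K)\cong -Y_s(K)$, then $s=-r$.*

Part 1 with $Y=S^3$ is the main theorem of [T2]. Here there is no hypothesis on $Y$, on the homology class of $K$, or on the exteriors of the summands beyond nontriviality.

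A *cable space of order $q\geq2$* is a Seifert manifold over an annulus with one cone point, of order $q$.

**Theorem 2.** *Let $X$ be a knot manifold whose JSJ piece $P$ containing $\partial X$ is Seifert fibred. Suppose $r,s$ is a purely cosmetic pair. Then $P$ is a cable space, say of order $q$, and $P(r)$ and $P(s)$ are solid tori. Their meridians form a purely cosmetic pair on the knot manifold $\overline{X\setminus P}$, at distance $q^2\Delta(r,s)$.*

**Corollary 3.**

1. *The cosmetic surgery conjecture holds for every knot manifold that is a graph manifold.*
2. *If the conjecture fails, it fails for a knot manifold whose boundary lies in a hyperbolic JSJ piece.*
3. *Let $J$ be a nontrivial null-homologous knot in any closed 3-manifold. Its $(p,q)$-cable, with winding number $q\ge2$, has no purely cosmetic pair if $(p,q)\neq(\pm1,2)$.*
4. *Assume the theorem of [O]. Then a nontrivial knot in any closed 3-manifold has no purely cosmetic pair if it has a nontrivial knot in $S^3$ as a connected summand.*

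Part 4 contains the theorem of [O] as the case of the 3-sphere. It is the only statement in this paper that depends on [O]. We do not settle the case of a hyperbolic boundary piece.

The main ingredient is the following.

**Theorem 4.** *Let $M$ be closed and irreducible, let $T\subset M$ be an incompressible torus, and let $f$ be a slope on $T$. Let $M_n$ be obtained by cutting along $T$ and regluing by the $n$-th power of the Dehn twist along $f$. If $M_m\cong M_n$, then $m=n$.*

The difficulty is that a homeomorphism $M_m\to M_n$ need not preserve $T$. Tao handles the corresponding problem in $S^3$ with the Gordon–Luecke theorem and the special form of the JSJ trees of knot exteriors. Neither is available here. Instead we attach a twist number and a rotation angle to each orbit of tori. We show that these sum to zero, and that a twist along a single torus is incompatible with this.

Comparing JSJ pieces and moving twists along vertical annuli follow [T1, T2]. The use of simplicial volume follows [Go1, Som]. Lemma 3.2 is in the spirit of the bordism theory of surface automorphisms [B2]. Its Seifert case is related to [Mc], and its hyperbolic case with a single orbit appears, with a different proof, in [Re2, §2].

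## 2. Conventions and standard facts

Boundary tori carry the boundary orientation. On an oriented torus $F$, let $\langle\, ,\rangle$ be the intersection form, and put $\Delta(u,v)=|\langle u,v\rangle|$. The Dehn twist along a slope $v$ acts on $H_1(F)$ by $\tau_v(x)=x+\langle v,x\rangle v$. For every endomorphism $A$ of $H_1(F)$,
$$\langle v,\tau_v^kAv\rangle=\langle v,Av\rangle,\qquad \operatorname{tr}(\tau_v^kA)=\operatorname{tr}A+k\langle v,Av\rangle. \tag{1}$$
If $C$ is induced by a homeomorphism of oriented tori, then $C\tau_vC^{-1}=\tau_{Cv}^{\pm1}$, according as $C$ preserves or reverses orientation.

**Twisting.** Let $\mathcal T$ be a family of disjoint tori in a closed manifold $M$, with $T\in\mathcal T$. Let $N=M|\mathcal T$ be the cut-open manifold. Then $M=N/\iota$, where $\iota$ is an orientation-reversing involution of $\partial N$ preserving no component. Let $F_0\subset\partial N$ be a copy of $T$. Let $t$ be the homeomorphism of $\partial N$ equal to $\tau_f^n$ on $F_0$ and to the identity elsewhere. We define
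$$M_n=N/(t\iota t^{-1}).$$
This does not depend on which copy of $T$ is chosen.

**Seifert manifolds.** For a Seifert manifold $Q$, we write $\chi(Q)$ for the orbifold Euler characteristic *of its base*. Let $\mathcal K$ be the orientable twisted $I$-bundle over the Klein bottle. We use the following classical facts; see [Hat, JN, Sc].

**(S1)** A Seifert manifold with nonempty boundary is irreducible. It is a solid torus if $\chi>0$, and otherwise its boundary is incompressible. If $\chi=0$, it is $T^2\times I$ or $\mathcal K$. Up to isotopy, $\mathcal K$ has two fibrations: one over the disc with two cone points of order two, and one over the Möbius band. Their fibre slopes have distance one. For each fibration there is a horizontal annulus whose boundary has the other fibre slope.

**(S2)** If $\chi(Q)<0$, the fibration is unique up to isomorphism, and up to isotopy if $Q$ is Haken. Every family of disjoint incompressible tori in such a $Q$ is isotopic to a vertical family.

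**(S3)** Let $f$ be the fibre on a boundary torus and choose $m$ with $\langle f,m\rangle=1$. The fibration extends over the filling along $\alpha m+\beta f$ when $\alpha\ge1$, and $\chi$ increases by $1/\alpha$. The core has order $\alpha$ and *local invariant* $\beta/\alpha\in\mathbb Q/\mathbb Z$. This is an invariant of the oriented fibred solid torus. With a suitable sign convention, the Euler number of a closed filling is a constant plus the sum of the rational numbers $\beta/\alpha$. An $n$-fold twist along the fibre on a vertical torus changes the Euler number by $\varepsilon n$, for a universal sign $\varepsilon$. A closed Seifert manifold with a horizontal surface has Euler number zero.

**(S4)** Two fibrations of a closed oriented aspherical manifold have the same Euler number. For an arbitrary closed oriented manifold, two fibrations whose bases have homeomorphic underlying surfaces have the same Euler number, unless both bases are spheres with at most two cone points. This is part of the oriented classification; see [JN, §5], or [Hat, Theorem 2.3] together with [NR, §8].

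**(S5)** Filling one boundary torus along the fibre gives a connected sum [He]. It has one solid torus for each remaining boundary torus, one lens space of order $\alpha$ for each exceptional fibre of order $\alpha$, and $b$ copies of $S^1\times S^2$. Here $b$ is the first mod 2 Betti number of the capped-off base surface. The only closed Seifert manifold that is not prime is $\mathbb{RP}^3\#\mathbb{RP}^3$, and it fibres only over $\mathbb{RP}^2$.

**(S6)** Let $F,F'$ be distinct boundary tori of a connected Seifert manifold. Twisting along a vertical annulus joining them gives an orientation-preserving homeomorphism that acts as $\tau_f^k$ on $F$, as $\tau_f^{-k}$ on $F'$, and trivially on the other boundary tori. Here $f$ denotes the fibre on each torus.

**Splittings.** "Hyperbolic" means that the interior has a complete hyperbolic metric of finite volume. Let $M$ be irreducible, with empty or incompressible toral boundary. A *splitting* of $M$ is a finite family of disjoint incompressible tori cutting it into hyperbolic and Seifert *pieces*. A torus in a splitting is *matched* if the pieces on its two sides have Seifert fibrations with the same fibre slope on it. The JSJ theorem and geometrization give the following; see [Hat, Theorem 1.9] and [AFW, Proposition 1.6.2 and §1.7].

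**(J)** Splittings exist. A splitting minimal under inclusion is unique up to isotopy and is called the JSJ family. A splitting without $T^2\times I$ pieces is minimal exactly when none of its tori is matched. A JSJ piece is $T^2\times I$ only if $M$ is $T^2\times I$ or a torus bundle.

**Simplicial volume.** We use the following properties of $\|\cdot\|$; see [Gr, Som, BB] and [Th, §6.5].

**(V)** Simplicial volume vanishes on Seifert manifolds and equals $\operatorname{vol}/v_3$ on hyperbolic ones, where $v_3$ is the volume of the regular ideal tetrahedron. It is additive under connected sums of closed manifolds and under gluing along incompressible tori. It is subadditive under gluing along arbitrary tori. If $Q$ is hyperbolic, then $\|Q(r)\|<\|Q\|$ for every slope $r$ on a boundary torus.

The last inequality includes exceptional slopes. Indeed, for large $k$ the orbifold filling along $r$ with cone angle $2\pi/k$ is hyperbolic, of volume less than $\operatorname{vol}Q$ [NZ]. A manifold cover $\widetilde Q$ of this orbifold, of degree $d$, maps to $Q(r)$ with degree $d$. Hence $d\|Q(r)\|\le\|\widetilde Q\|<d\|Q\|$.

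## 3. Return maps on tori

Let $F$ be an oriented torus. Call $A\in SL(H_1(F))$ *tame* if $|\operatorname{tr}A|\le2$. For tame $A$ define $\varphi(A)\in\mathbb Z\oplus\mathbb R/\pi\mathbb Z$ as follows.

- If $|\operatorname{tr}A|=2$, then $A=\pm\tau_v^k$ for a unique integer $k$. Put $\varphi(A)=(k,0)$.
- If $|\operatorname{tr}A|<2$, then $A$ is a rotation in some positive basis of $H_1(F;\mathbb R)$, through an angle $\theta$ that is unique modulo $2\pi$. Put $\varphi(A)=(0,\theta)$.

Orientation-preserving conjugation preserves $\varphi$, and orientation-reversing conjugation negates it. We have $\varphi(A)=0$ exactly when $A=\pm I$. If $\varphi(A)=\varphi(B)$, then $B$ is conjugate to $\pm A$ in $SL_2(\mathbb R)$.

**Lemma 3.1.** *If $H$ and $G=\tau_f^{-n}H$ are tame and $\varphi(G)=\varphi(H)$, then $n=0$.*

*Proof.* Put $c=\langle f,Hf\rangle=\langle f,Gf\rangle$. If $c=0$, then $H=\pm\tau_f^k$ and $G=\pm\tau_f^{k-n}$ for some $k$, so $n=0$.

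Suppose $c\ne0$. The quadratic form $x\mapsto\langle x,Ax\rangle$ has discriminant $(\operatorname{tr}A)^2-4$, so it is semidefinite for tame $A$. Its sign is invariant under conjugation in $SL_2(\mathbb R)$. The forms of $G$ and $H$ both have the sign of $c$, so $G$ is not conjugate to $-H$. Thus $G$ is conjugate to $H$. By (1), $0=\operatorname{tr}H-\operatorname{tr}G=nc$. ∎

Let $g$ be an orientation-preserving homeomorphism of a finite union of oriented tori. For each orbit $O$ of components, choose $F_O\in O$. The *return map* $g_O$ is the automorphism of $H_1(F_O)$ induced by $g^{|O|}$. Changing $F_O$ changes it by an orientation-preserving conjugation.

**Lemma 3.2.** *Let $N$ be a finite disjoint union of manifolds with nonempty boundary, each hyperbolic, Seifert with $\chi<0$, or $\mathcal K$. Let $h$ be an orientation-preserving homeomorphism of $N$. Then all return maps of $h$ on $\partial N$ are tame, and*
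$$\sum_O\varphi(h_O)=0.$$

*Proof.* Suppose $h$ permutes $m$ components of $N$ cyclically, and let $Q$ be one of them. The orbits of $h$ on their boundary tori correspond to the orbits of $h^m$ on $\partial Q$, with the same return maps. So we may assume $N=Q$ is connected.

*Suppose $Q$ is hyperbolic.* By Mostow–Prasad rigidity, $h$ acts on $V=H_1(\partial Q;\mathbb R)$ as an isometry does. The Euclidean structures on the cusps give a complex structure $J$ on $V$. It commutes with $h_*$ and satisfies $\langle x,Jx\rangle>0$ for $x\ne0$. Each boundary torus contributes a complex line, and $h_*$ permutes these lines. Each $h_O$ is multiplication by some $e^{i\theta_O}$. Therefore $\varphi(h_O)=(0,\theta_O)$ and
$$\det\nolimits_{\mathbb C}h_*=\pm\prod_Oe^{i\theta_O}.$$

The kernel $L$ of $V\to H_1(Q;\mathbb R)$ is $h_*$-invariant, and it is Lagrangian by Poincaré–Lefschetz duality. Positivity of $\langle x,Jx\rangle$ gives $L\cap JL=0$. So a real basis of $L$ is a complex basis of $V$, and in this basis $h_*$ has a real matrix. Hence $\sum\theta_O\in\pi\mathbb Z$.

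*Suppose $Q$ is Seifert with $\chi<0$.* By (S2), we may assume that $h$ preserves the fibration. Then $h_O=\pm\tau_f^{k_O}$, where $f$ is the fibre on $F_O$. Choose a slope $x_O$ on $F_O$ at distance one from $f$. The slopes $h^i(x_O)$, for $0\le i<|O|$, form a system $\mathbf x$ with one slope on each boundary torus.

The system $h(\mathbf x)$ is obtained from $\mathbf x$ by replacing each $x_O$ by $\tau_f^{k_O}x_O$. By (S3), the Euler numbers of $Q(\mathbf x)$ and $Q(h(\mathbf x))$ differ by $\sum k_O$. But $h$ extends to a homeomorphism between these manifolds that preserves orientation and fibres. Hence $\sum k_O=0$.

*Suppose $Q=\mathcal K$.* Its two fibrations are not isomorphic, so $h$ preserves each fibre slope. Thus $h$ acts on $H_1(\partial\mathcal K)$ by $\pm I$. ∎

**Proposition 3.3.** *Let $\mathcal T$ be a splitting of a closed irreducible manifold $M$, without $T^2\times I$ pieces. Let $M_n$ be obtained by twisting along a slope $f$ on $T\in\mathcal T$. If an orientation-preserving homeomorphism $M\to M_n$ carries the family $\mathcal T$ to itself, then $n=0$.*

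*Proof.* Use the notation $N,\iota,F_0,t$ of §2. The homeomorphism induces an orientation-preserving map $h:N\to N$ with $h\iota=t\iota t^{-1}h$ on $\partial N$. Hence
$$g=t^{-1}\circ h|_{\partial N}$$
commutes with $\iota$.

The maps $g$ and $h$ permute the boundary tori in the same way. Let $O_0$ be the orbit of $F_0$, based at $F_0$, and put $G=g_{O_0}$ and $H=h_{O_0}$. Then
$$G=\tau_f^{-n}H,\qquad g_O=h_O\quad\text{for }O\ne O_0.$$
By (S1), Lemma 3.2 applies to $h$.

The involution $\iota$ permutes the orbits. We make two observations.

(a) If $\iota O\ne O$, then $g_O$ and $g_{\iota O}$ are conjugate by an orientation-reversing map. If one is tame, so is the other, and $\varphi(g_O)+\varphi(g_{\iota O})=0$.

(b) If $\iota O=O$ and $g_O$ is tame, then $g_O=I$. To see this, write $\iota F_O=g^jF_O$ with $0<j<|O|$. Applying $\iota$ gives $g^{2j}F_O=F_O$, so $|O|=2j$. The map $C$ induced by $\iota g^j$ on $H_1(F_O)$ has determinant $-1$ and square $g_O$. By Cayley–Hamilton, $g_O=(\operatorname{tr}C)C+I$, which has trace $(\operatorname{tr}C)^2+2$. Tameness forces $\operatorname{tr}C=0$.

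Consequently the orbits other than $O_0$ and $\iota O_0$ contribute zero in total to the sum in Lemma 3.2.

If $\iota O_0\ne O_0$, that lemma gives $\varphi(H)+\varphi(g_{\iota O_0})=0$. By (a), $G$ is tame and $\varphi(G)=\varphi(H)$. Lemma 3.1 gives $n=0$.

If $\iota O_0=O_0$, it gives $\varphi(H)=0$, so $H=\pm I$. Then $G=\pm\tau_f^{-n}$ is tame. By (b), $G=I$, so again $n=0$. ∎

## 4. Proof of Theorem 4

Each $M_n$ is irreducible and contains $T$ as an incompressible torus, so it is aspherical. Since $(M_m)_k=M_{m+k}$, it suffices to derive a contradiction from $M\cong M_n$ with $n\neq0$. By (S3) and (S4), this assumption implies:

$(*)$ *$M$ has no Seifert fibration in which $T$ is vertical with fibre slope $f$.*

Suppose first that $M|T=T^2\times I$. Then $M$ and $M_n$ are torus bundles with monodromies $A$ and $\tau_f^{\pm n}A$. Homeomorphic torus bundles have monodromies conjugate up to inversion in $GL_2(\mathbb Z)$ [Hat, Theorem 2.6]. So the traces agree, and (1) gives $Af=\pm f$. The curves of slope $f$ then fibre $M$, contradicting $(*)$.

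Otherwise, let $\mathcal T$ consist of $T$ and the JSJ tori of $M|T$. This is a splitting of both $M$ and $M_n$. It has no $T^2\times I$ pieces, and only $T$ can be matched. Let $Q_1,Q_2$ be the pieces adjacent to $T$, possibly equal.

If $T$ is not matched, then $\mathcal T$ is the JSJ family. If $T$ is matched, gluing along $T$ gives a Seifert piece $Q$, and $\mathcal T\setminus\{T\}$ is the JSJ family. Indeed, if $Q_1,Q_2$ are both copies of $\mathcal K$, this family is empty. If not, then $\chi(Q)<0$, so the fibration of $Q$ is unique and no further torus becomes matched.

Counting JSJ tori shows that $T$ is matched in both $M$ and $M_n$, or in neither. If it is matched in neither, uniqueness of the JSJ family and Proposition 3.3 give a contradiction. So assume it is matched in both.

**Case 1: neither $Q_i$ is $\mathcal K$.** Each side has a unique fibre slope on $T$. These slopes agree both before and after applying $\tau_f^n$ to one of them, so both equal $f$. By $(*)$, $Q$ is not closed. Hence one of the $Q_i$ is adjacent to another torus $T'\in\mathcal T$.

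Use (S6) to move the twist from $T$ to $T'$. This identifies $M_n$ with a $(\pm n)$-fold twist of $M$ along $T'$, compatibly with the JSJ family $\mathcal T\setminus\{T\}$. Proposition 3.3, applied to that family, gives a contradiction.

**Case 2: exactly one $Q_i$ is $\mathcal K$.** If the same fibration of $\mathcal K$ gives the match in $M$ and in $M_n$, argue as in Case 1. Otherwise, count the exceptional fibres of order two in the Seifert JSJ pieces with $\chi<0$. This number is an invariant by (S2). By (S1), its values for $M$ and $M_n$ differ by two, a contradiction.

**Case 3: both $Q_i$ are $\mathcal K$.** Work on $F_0=\partial Q_1$. Let $\Pi_i$ be the pair of fibre slopes of $Q_i$ in $M$. In $M_n$ the pairs are $\Pi_1$ and $\tau_f^n\Pi_2$. Choose $x\in\Pi_1\cap\Pi_2$ and $y\in\Pi_1\cap\tau_f^n\Pi_2$. Since each pair is a basis, there are integers $k,k'$ with
$$\Pi_2=\tau_x^k\Pi_1,\qquad \tau_f^n\Pi_2=\tau_y^{k'}\Pi_1.$$

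For a gluing in which the two pairs coincide, the horizontal annuli of (S1) join to form a closed horizontal surface, so the Euler number is zero. By (S3), the fibration of $M$ with fibre $x$ therefore has Euler number $\varepsilon k$. The fibration of $M_n$ with fibre $y$ has Euler number $\varepsilon k'$. By (S4), $k=k'$. Thus
$$\tau_f^n=\tau_y^kS\tau_x^{-k},$$
where $S\in SL_2(\mathbb Z)$ preserves $\Pi_1$. Either $S=\pm I$, or $S$ has order four and exchanges the two slopes of $\Pi_1$.

If $x=y$, then $\tau_f^n$ is conjugate to $S$. If $x\ne y$ and $S$ exchanges them, then $\tau_f^n=S$. If $x\ne y$ and $S=\pm I$, then (1) gives $\operatorname{tr}\tau_f^n=\pm(2+k^2)$, so $k=0$ and $\tau_f^n=S$. In every case $\tau_f^n$ has finite order, contradicting $n\ne0$. ∎

**Remark.** Theorem 4 fails for manifolds with boundary, so a global argument is needed. Let $Q$ be a finite regular manifold cover of $\mathbb H^3/PGL_2(\mathbb Z[e^{2\pi i/3}])$. It has an orientation-preserving symmetry acting on one cusp as $R=\left(\begin{smallmatrix}1&-1\\1&0\end{smallmatrix}\right)$. For $\tau=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ we have $R\tau^{-1}R^4=\tau$. So gluing $Q$ to $-Q$ along this cusp by $\tau$ or by $\tau^{-1}$ gives the same oriented manifold.

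## 5. A complexity for Dehn fillings

Order $\mathbb R^2$ lexicographically. Define the *weight* of a hyperbolic or Seifert manifold by
$$w(Q)=\begin{cases}(\|Q\|,0)&\text{if $Q$ is hyperbolic},\\ (0,\max\{0,-\chi(Q)\})&\text{if $Q$ is Seifert}.\end{cases}$$
For any closed $M$, let $w(M)$ be the sum of the weights of the JSJ pieces of its irreducible prime summands. This is independent of orientation and additive under connected sum. Its first coordinate is $\|M\|$.

**Lemma 5.1.** *Let $\mathcal T$ be a nonempty splitting of a closed irreducible manifold $M$, with any choice of fibrations on its Seifert pieces. Then the weights of the pieces sum to $w(M)$. The multiset $\mathcal E$ of local invariants of their exceptional fibres of order at least three depends only on the oriented manifold $M$.*

*Proof.* By (S1) and (S2), the contribution of a piece does not depend on its fibration. The family $\mathcal T$ contains a JSJ family. Consider how the remaining tori subdivide a JSJ piece $Q$.

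If $Q$ is hyperbolic, they are boundary parallel and only add copies of $T^2\times I$. If $Q$ is Seifert with $\chi<0$, they may be taken vertical. The resulting pieces have $\chi\le0$, their values of $\chi$ sum to $\chi(Q)$, and their exceptional fibres are those of $Q$. In the remaining case $\pi_1Q$ is virtually solvable. All pieces in $Q$ are then $T^2\times I$ or $\mathcal K$, and they contribute nothing.

Thus the total weight is $w(M)$, and $\mathcal E$ is determined by the Seifert JSJ pieces with $\chi<0$. ∎

**Lemma 5.2.** *Suppose disjoint tori, possibly compressible, cut a closed manifold $M$ into hyperbolic and Seifert pieces $Q_i$. Then $w(M)\le\sum w(Q_i)$. The inequality is strict if a solid torus piece is adjacent to a piece of nonzero weight.*

*Proof.* We induct on the number of tori. With no tori there is equality. If there are tori but no solid torus pieces, then $M$ is irreducible and the tori form a splitting, so Lemma 5.1 applies.

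Otherwise choose a solid torus piece $V$, with neighbour $Q$, such that $w(Q)\ne0$ if possible.

If $Q$ is hyperbolic, then $\|Q\cup V\|<\|Q\|$. Subadditivity gives $\|M\|<\sum\|Q_i\|$, which suffices.

If $Q$ is Seifert and the meridian of $V$ is not a fibre, merge $Q$ and $V$ into one Seifert piece. This does not increase the total weight, and it decreases it if $w(Q)\ne0$. Apply the induction hypothesis.

If the meridian of $V$ is a fibre, replace $Q\cup V$ by the disjoint union of its solid torus summands from (S5). We obtain a closed manifold $M'$, possibly empty or disconnected, decomposed along fewer tori. The manifold $M$ is a connected sum of the components of $M'$, lens spaces and copies of $S^1\times S^2$. Induction gives $w(M)\le\sum w(Q_i)-w(Q)$. ∎

## 6. Filling a Seifert piece

**Proposition 6.1.** *Let $X$ be a knot manifold with a nonempty splitting $\mathcal T$ that has no $T^2\times I$ pieces. Suppose the piece $P$ containing $\partial X$ is Seifert, with fibre $f$. Let $r\ne s$ be slopes.*

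1. *If $X(r)\cong\pm X(s)$, then $\Delta(r,f)=\Delta(s,f)$.*
2. *If $X(r)\cong X(s)$, then $P$ is a cable space, say of order $q$, and $\Delta(r,f)=\Delta(s,f)=1$. The meridians of the solid tori $P(r)$ and $P(s)$ form a purely cosmetic pair on $Z=\overline{X\setminus P}$, at distance $q^2\Delta(r,s)$.*

*Proof.* The piece $P$ has at least two boundary tori and is not $T^2\times I$, so $\chi(P)<0$. Let $w_0$ be the total weight of the other pieces. Call a slope $u$ on $\partial X$ *degenerate* if $u=f$, or if $P$ is a cable space and $\Delta(u,f)=1$.

If $u$ is nondegenerate, then $P(u)$ is Seifert and is not a solid torus. So $X(u)$ is irreducible and $\mathcal T$ is a splitting of it. In particular $\pi_1X(u)$ contains $\mathbb Z^2$, and Lemma 5.1 gives
$$w(X(u))=w_0+\Bigl(0,\,-\chi(P)-\frac1{\Delta(u,f)}\Bigr)\ge w_0. \tag{2}$$

If $u$ is degenerate, then $P(u)$ is a connected sum of solid tori, lens spaces and copies of $S^1\times S^2$. Replace it by the disjoint union of its solid torus summands to obtain $M'$, as in Lemma 5.2. If $P$ is adjacent to another piece of nonzero weight, that lemma gives $w(X(u))<w_0$.

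If $P$ has no such neighbour, then every other piece is $\mathcal K$. Each component of $M'$ is then a filling of $\mathcal K$ or a union of two solid tori, so it has virtually cyclic fundamental group. Hence $\pi_1X(u)$ is a free product of virtually cyclic groups and contains no $\mathbb Z^2$.

In either case, a degenerate filling is not homeomorphic to a nondegenerate one. Now assume $X(r)\cong\pm X(s)$. There are two possibilities.

*Both slopes are degenerate.* Since $r\neq s$, the piece $P$ is a cable space, say of order $q$. Suppose $r=f$. Then $X(r)=Z(f)\#L$, where $L$ is a lens space of order $q$. Also $X(s)=Z(s')$, where the meridian $s'$ of $P(s)$ satisfies $\Delta(s',f)=q$. For a prime $\ell$ dividing $q$, the slopes $s'$ and $f$ span the same line in $H_1(\partial Z;\mathbb F_\ell)$. Therefore
$$\dim H_1(X(r);\mathbb F_\ell)=\dim H_1(X(s);\mathbb F_\ell)+1,$$
a contradiction. Likewise $s\ne f$.

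So both slopes have distance one from $f$, and $s=\tau_f^kr$ with $|k|=\Delta(r,s)$. By (S6), the meridians of $P(r)$ and $P(s)$ satisfy $s'=\tau_f^{-k}r'$. Hence $\Delta(r',s')=|k|q^2$. Since $X(r)=Z(r')$ and $X(s)=Z(s')$, both assertions hold.

*Both slopes are nondegenerate.* By (2), $\Delta(r,f)=\Delta(s,f)$, which proves assertion 1. Write
$$r=\alpha m+\beta f,\qquad s=\alpha m+\beta'f,\qquad \alpha\ge1.$$
Suppose $X(r)\cong X(s)$. If $\alpha\ge3$, compare the multisets $\mathcal E$ of Lemma 5.1. Cancelling the fibres that lie in $X$ gives $\beta\equiv\beta'\pmod\alpha$. If $\alpha\le2$, this congruence is automatic. Thus $s=\tau_f^kr$ for some $k\ne0$.

By (S6), there is an orientation-preserving homeomorphism $P(r)\to P(s)$ that acts as $\tau_f^{-k}$ on one boundary torus and trivially on the others. So $X(s)$ is obtained from $X(r)$ by a $(\pm k)$-fold twist along an incompressible torus of $\mathcal T$. This contradicts Theorem 4, and assertion 2 follows. ∎

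It remains to treat Seifert knot manifolds. This case is not new [Ro, Ma]. We include a proof of the exact statement we need.

**Proposition 6.2.** *A Seifert fibred knot manifold $X$ has no purely cosmetic pair.*

*Proof.* If $X=\mathcal K$, use its fibration over the disc. Suppose $X(r)\cong X(s)$ with $r\ne s$.

By (S5), $X(f)$ is not prime. If it were homeomorphic to another filling, it would be $\mathbb{RP}^3\#\mathbb{RP}^3$, and the base surface of $X$ would be a disc. The other filling would then fibre over a sphere, contrary to (S5). So $r,s\ne f$.

By (S3), the two fillings have different Euler numbers. By (S4), the base of $X$ is a disc with two cone points, of orders $a\ge b\ge2$, and $\Delta(r,f)=\Delta(s,f)=1$.

Thus $X(r)$ is a union of two fibred solid tori along a torus $F$. Choose their meridians $u,v$ so that $\langle f,u\rangle=a$ and $\langle f,v\rangle=b$. By (S6), $X(s)$ has the same description with $v$ replaced by $v'=\tau_f^nv$, for some $n\ne0$.

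Put $p=\langle u,v\rangle$. Then $\langle u,v'\rangle=p-nab$. Comparing first homology gives $\langle u,v'\rangle=-p$. Hence $v+v'$ is a multiple of $u$, and pairing with $f$ determines the multiple:
$$p=\frac{nab}2,\qquad v+v'=ju,\qquad j=\frac{2b}a\in\mathbb Z.$$

The Heegaard torus of a lens space is unique up to isotopy [B1]. So we may assume the homeomorphism preserves $F$. Let $A$ be its action on $H_1(F)$. We claim that $a=b=2$.

If the two sides are preserved, then $\det A=1$. After changing the sign of $A$ if necessary, $Au=u$ and $Av=-v'$. So $A=\tau_u^k$ with $kp=-j$. Thus $na^2$ divides $4$, and $a=b=2$.

If the sides are exchanged, then $\det A=-1$. After changing sign if necessary, $Av=u$ and $Au=-v'=v-ju$. Hence $A^2=I-jA$. From $pf=bu-av$ we get $\langle f,Af\rangle=-(a^2+b^2)/p$, and so
$$\langle f,A^2f\rangle=\frac{4(a^2+b^2)}{na^2}.$$
On the other hand, $\tau_f^{-n}A^2$ sends $v$ to $-v$, so it equals $-\tau_v^k$ for some $k$. By (1), $\langle f,A^2f\rangle=kb^2$. The displayed number is nonzero and has absolute value at most $8$, so $b=2$. Integrality of $j$ gives $a\in\{2,4\}$. The value $a=4$ would give $4k=5/n$, which is impossible. This proves the claim.

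Now $u$ and $v$ both have the form $2m+(\text{odd})f$, so $4$ divides $p$. The map $x\mapsto\langle f,x\rangle u-x$ has determinant $-1$, fixes $u$, and sends $v$ to $v'$. It gives $X(r)\cong-X(s)$, so the lens space $X(r)$ has an orientation-reversing self-homeomorphism. This requires $-1$ to be a square modulo $p$, which is impossible when $4$ divides $p$. ∎

## 7. Proofs of the main results

**Proof of Theorem 2.** Proposition 6.2 excludes $X=P$. Otherwise apply Proposition 6.1 to the JSJ family of $X$. ∎

**Proof of Theorem 1.** Write the exterior of $K_i$ as $E_i\#C_i$, where $E_i$ is a knot manifold and $C_i$ is closed. The exterior of $K$ is $X\#C_1\#C_2$, where
$$X=E_1\cup(\Sigma\times S^1)\cup E_2.$$
Here $\Sigma$ is a pair of pants, and the $S^1$-fibre is the meridian $\mu$ of $K$. The manifold $X$ is a knot manifold. The tori $\partial E_1$ and $\partial E_2$, together with the JSJ tori of $E_1$ and $E_2$, form a splitting as in Proposition 6.1. Its boundary piece $\Sigma\times S^1$ is not a cable space.

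If $Y_r(K)\cong Y_s(K)$, uniqueness of prime decomposition gives $X(r)\cong X(s)$. This contradicts Proposition 6.1.

Next, consider an orientation-preserving homeomorphism from the exterior of a knot $K'\subset Y$ to that of $K$. It sends the meridian of $K'$ to a slope whose filling is $Y$. By what we have just proved, this slope is $\mu$. So the homeomorphism extends to $(Y,K')\to(Y,K)$. This proves part 1.

For part 2, at least one of $r,s$ differs from $\mu$. The corresponding filling of $X$ is irreducible and is not $S^3$. Comparing unoriented prime summands therefore gives $X(r)\cong\pm X(s)$. Write $r=a/b$ and $s=a'/b'$ in lowest terms, using the Seifert framing. Proposition 6.1 gives $|b|=|b'|$. Since
$$H_1(Y_{a/b}(K))\cong H_1(Y)\oplus\mathbb Z/a, \tag{3}$$
we also have $|a|=|a'|$. Hence $s=-r$. ∎

**Proof of Corollary 3.** For parts 1 and 2, start with a counterexample. As long as its boundary piece is Seifert, Theorem 2 removes that piece and produces another counterexample. By (J), the JSJ pieces of the new manifold are the remaining pieces. This process must end at a counterexample with hyperbolic boundary piece. For a graph manifold that is impossible.

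In parts 3 and 4 we discard closed summands of the exterior, as in the proof of Theorem 1.

For part 3, the exterior is the union of a knot manifold and a cable space whose fibre has slope $pq$ on the boundary. Formula (3) holds for every null-homologous knot, so a purely cosmetic pair can be written as $a/b,\ a/b'$ with $b\ne b'$. Proposition 6.1 gives $|a-pqb|=|a-pqb'|=1$. Thus $|pq|\,|b-b'|=2$, which forces $(p,q)=(\pm1,2)$.

For part 4, write $K=K_0\#J$ with $J\subset S^3$ nontrivial. If $K_0$ is nontrivial, apply Theorem 1. Otherwise the exterior of $K$ is $E(J)\cup(\Sigma\times S^1)\cup V$, where $E(J)$ is the exterior of $J$ and $V$ is a solid torus. Let $q$ be the distance between the meridian of $V$ and the fibre.

If $q=0$, the boundary compresses by (S5), contrary to the nontriviality of $K$. If $q=1$, the exterior is $E(J)$. If $q\ge2$, it is the union of $E(J)$ and a cable space. In the last two cases a purely cosmetic pair for $K$ gives one for $J$, directly or by Proposition 6.1. The theorem of [O] states that no nontrivial knot in $S^3$ has such a pair. ∎

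**Remark.** Sorya [Sor] proved that if $K\subset S^3$ is composite, $r$ is non-integral and $S^3_r(K)\cong S^3_r(K')$, then $K'=K$. Apply this with $K'$ the mirror image of $K$. Together with Theorem 1, it shows that for $r\in\mathbb Q\setminus\mathbb Z$ and $s\ne r$, the manifolds $S^3_r(K)$ and $S^3_s(K)$ are homeomorphic if and only if $s=-r$ and $K$ is amphichiral.
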